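\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title[Dynamical Manin--Mumford for H\'enon maps in characteristic $p$]{The dynamical Manin--Mumford problem for H\'enon maps in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial automorphism of the affine plane in characteristic $p$ whose dynamical degree is greater than $1$ and prime to $p$. We prove that an irreducible curve $C$ contains infinitely many periodic points of $f$ if and only if the pair $(f,C)$ is conjugate to one defined over $\overline{\F}_p$, or $C$ is fixed pointwise by an involution reversing an iterate of $f$. This is the characteristic $p$ form of a conjecture of Dujardin and Favre. With correspondences in place of involutions, the criterion holds whenever no H\'enon factor of $f$ has $p$-power degree. Examples show that neither restriction on the degrees can be omitted.
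\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

Throughout, $L$ is an algebraically closed field of characteristic $p>0$ and $k=\overline{\F}_p\subseteq L$. A polynomial automorphism $f$ of $\A^2_L$ is of \emph{H\'enon type} if its dynamical degree $d:=\lim_n(\deg f^n)^{1/n}$ exceeds $1$. By the amalgamated product structure of the automorphism group \cite{vdK53, FM89}, such a map is conjugate to a composition
\begin{equation}\label{eq1a}
h_r\circ\cdots\circ h_1,\qquad h_i(x,y)=(y,P_i(y)-\delta_ix),\quad \delta_i\in L^*,\quad d_i:=\deg P_i\ge2,
\end{equation}
and $d=d_1\cdots d_r$. Let $\Per(f)$ be the set of periodic points of $f$, and let $C\subset\A^2_L$ be an irreducible curve. Set
\begin{equation*}
F:=f\times f^{-1},\qquad \Delta_C:=\{(z,z):z\in C\}.
\end{equation*}
We call $(f,C)$ \emph{constant} if both $f$ and $C$ are defined over $k$ after a polynomial change of coordinates. A \emph{reversing correspondence fixing $C$} is an irreducible closed surface $Z\subset\A^2\times\A^2$ such that $\Delta_C\subset Z$ and $F^n(Z)=Z$ for some $n\ge1$. The basic example is the graph of an involution $\sigma$ with $\sigma|_C=\mathrm{id}$ and $\sigma f^n\sigma=f^{-n}$.

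Dujardin and Favre \cite[Conjecture 1]{DF17} conjectured that, over $\mathbb C$, the set $C\cap\Per(f)$ is infinite only if such an involution exists. They showed that the Jacobian of $f$ must then be an algebraic number whose conjugates all lie on the unit circle. Gauthier and Zhang \cite{GZ26} recently proved the complex conjecture. In positive characteristic, Ingram \cite{Ing14} studied canonical heights of H\'enon maps and Abboud \cite{Abb24} studied common periodic points of two automorphisms. We know of no earlier description of the curves carrying infinitely many periodic points. Our first result is that, for $p\nmid d$, constant pairs are the only new examples.

\begin{theorem}\label{thm11}
Let $f$ be of H\'enon type with $p\nmid d$. For an irreducible curve $C\subset\A^2_L$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $C\cap\Per(f)$ is infinite;
\item $(f,C)$ is constant, or there are $n\ge1$ and a polynomial involution $\sigma$ such that $\sigma|_C=\mathrm{id}$ and $\sigma f^n\sigma=f^{-n}$.
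\end{enumerate}
\end{theorem}

In particular, if $p\nmid d$ and the Jacobian of $f$ is not a root of unity, then every curve contains only finitely many periodic points. We deduce Theorem \ref{thm11} from a criterion which allows $p\mid d$.

\begin{theorem}\label{thm12}
Let $f$ be conjugate to a composition \eqref{eq1a} in which no $d_i$ is a power of $p$. For an irreducible curve $C\subset\A^2_L$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $C\cap\Per(f)$ is infinite;
\item $(f,C)$ is constant, or there is a reversing correspondence fixing $C$.
\end{enumerate}
\end{theorem}

Involutions do not suffice when $p\mid d$.

\begin{example}\label{exmp13}
Let $\ell\ne p$ be a prime, $t\in L\setminus k$ and $\wp(T)=T^p-T$. In \eqref{eq1a}, take $r=2$, $\delta_1=\delta_2=1$, $P_1=T^\ell+tT$ and $P_2=\wp\circ P_1\circ\wp$. Then $f=\iota_2\circ\iota_1$ for the involutions $\iota_1(x,y)=(P_1(y)-x,y)$ and $\iota_2(x,y)=(x,P_2(x)-y)$. The surface
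\begin{equation*}
Z=\{((x,y),(x',y')):y'=\wp(x),\ y=\wp(x')\}
\end{equation*}
is preserved by $\iota_1\times\iota_2$ and $\iota_2\times\iota_1$, hence by $F$. It contains $\Delta_C$ for $C=\{y=\wp(x)\}$, so $C\cap\Per(f)$ is infinite. The differential of $f$ at the fixed point $0$ has trace $t^2-2\notin k$, so $(f,C)$ is not constant. By Lemma \ref{lem35}, $Z$ is the only reversing correspondence fixing $C$, and it is not a graph.
\end{example}

Example \ref{exmp44} shows that Theorem \ref{thm12} is false without its hypothesis on the $d_i$, even if $d$ is not a power of $p$. We do not classify the pairs $(f,C)$ for which some $d_i$ is a power of $p$.

The overall plan is that of the complex case. Equidistribution relates the forward and backward Green functions on $C$, as in \cite{DF17}. One then shows that the $F$-orbit of $\Delta_C$ is not Zariski dense, as in \cite{GZ26}, where this follows from a relation between B\"ottcher coordinates and a criterion of Xie \cite{Xie22}. Three ingredients of that proof are unavailable here. A nonarchimedean analytic function of constant modulus need not be constant, B\"ottcher coordinates need not exist when $p\mid d$, and $\A^2$ is not simply connected.

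In Section \ref{Sec2}, we measure the contact between forward and backward iterates at each point at infinity of $C$ and show that it grows at one of two rates. Degrees and leading coefficients of differences of iterates play a similar role in the one-dimensional work of Lee and Nam \cite[Section 2]{LN26}. Section \ref{Sec3} proves Theorem \ref{thm12}: slow growth at all these points forces $f$ to be defined over $k$, and fast growth at one of them produces a reversing correspondence. Section \ref{Sec4} turns the correspondence into an involution when $p\nmid d$.

\section{Degrees and local heights}\label{Sec2}

\subsection{Normalization and degree growth}\label{Sub21}

We take $f$ to be the composition \eqref{eq1a} and extend $P_n,\delta_n,d_n$ to all $n\in\Z$ with period $r$. Write $d_n=q_ns_n$ and $d=qs$, where $q_n,q$ are powers of $p$ and $p\nmid s_ns$. We assume that $s_n>1$ for every $n$. Define $x_n\in L[x,y]$ by $x_0=x$, $x_1=y$ and
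\begin{equation}\label{eq2a}
x_{n+1}=P_n(x_n)-\delta_nx_{n-1}\quad(n\in\Z).
\end{equation}
Then $x_n\circ f=x_{n+r}$, and any two consecutive $x_n$ generate $L[x,y]$.

Rescaling the $x_n$ by an $r$-periodic sequence of constants makes all $P_n$ monic; this requires only a $(d-1)$-th root. The coefficient of $T^{d_n-q_n}$ in $P_n(T+b)$ is then a polynomial in $b$ with leading term $s_nb^{q_n}$. After translating the $x_n$, we may therefore assume that
\begin{equation}\label{eq2b}
P_n\text{ is monic and its coefficient of }T^{d_n-q_n}\text{ is zero}\quad(n\in\Z).
\end{equation}
Define rational numbers $N_n$ by $N_1=1$ and $N_{n+1}=d_nN_n$ for $n\in\Z$. By a \emph{degree function} on a field containing $L$, we mean the negative of a real valuation which is trivial on $L$.

\begin{lemma}\label{lem21}
Let $(z_n)$ be a solution of \eqref{eq2a} in a field with a degree function $\deg$. Assume that the numbers $e_n:=\max(0,\deg z_n)$ are not all zero.
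\begin{enumerate}[label=(\alph*)]
\item If $e_n\ge e_{n-1}$, then there is $\alpha>0$ such that $e_m=\alpha N_m$ for all $m\ge n$. If $e_n\ge e_{n+1}$, then there is $\beta>0$ such that $e_m=\beta/N_{m+1}$ for all $m\le n$.
\item If the value group is finitely generated, then each hypothesis in (a) holds for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
No two consecutive $e_n$ vanish. If $e_n\ge e_{n-1}$, then $\deg P_n(z_n)=d_ne_n>e_{n-1}$, so $e_{n+1}=d_ne_n$. Induction and symmetry give (a). If one hypothesis never holds, then the other holds for all $n$. The value group then contains a nonzero element divisible by every power of $d$, which proves (b).
\end{proof}

Let $\widetilde C$ be the normalization of $C$ and $\overline C$ its smooth completion. We call the points of $\Sigma:=\overline C\setminus\widetilde C$ \emph{punctures}. Applied to $-\ord_\omega$, Lemma \ref{lem21} attaches positive rational numbers $\alpha_\omega,\beta_\omega$ to each $\omega\in\Sigma$. For large $j$, we obtain
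\begin{equation}\label{eq2c}
\deg f^j(C)=d^j\sum_{\omega}\alpha_\omega,\qquad \deg f^{-j}(C)=d^j\sum_{\omega}\beta_\omega,
\end{equation}
and these two curves meet the line at infinity only at $[0:1:0]$ and $[1:0:0]$, respectively. Since this applies to every curve, \emph{$f$ has no periodic curve}. In particular, the periodic points of $f$ are algebraic over any field of definition of $f$.

Choose $\lambda\in L^*$ such that $\lambda x_{-r}-(\lambda x_0)^d$ has total degree less than $d$, and set
\begin{equation*}
a_j:=x_{jr+1},\quad a_j':=x_{jr},\quad b_j:=\lambda x_{-jr},\quad b_j':=x_{-jr+1}.
\end{equation*}
Up to the factor $\lambda$, these are the four coordinates of $F^j(z,z)$. The polynomials $a_i-a_0^{d^i}$ and $b_i-b_0^{d^i}$ have total degree less than $d^i$. Hence there are $E_i,E_i'\in1+S_1L[S_1,S_2]$ such that
\begin{equation}\label{eq2d}
a_{j+i}=a_j^{d^i}E_i(1/a_j,\,a_j'/a_j),\qquad b_{j+i}=b_j^{d^i}E_i'(1/b_j,\,b_j'/b_j)\quad(i\ge1).
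\end{equation}

\subsection{Local canonical heights}\label{Sub22}

Assume that $L\ne k$. Let $K\subset L$ be an infinite finitely generated field over which $f$, $C$, $\overline C$, $\lambda$ and the punctures are defined. Let $\Omega$ be the set of prime divisors of a normal projective model of $K$. Using an ample class, normalize the absolute values $|\cdot|_v$ $(v\in\Omega)$ so that the product formula holds. An element of $K$ which is integral at every $v$ belongs to $k$. Moreover, given bounds for all $v$, almost all equal to $1$, a finite extension of $K$ has only finitely many elements satisfying these bounds at all places above $\Omega$.

Let $\mathbb C_v$ be a complete algebraically closed extension of $(K,|\cdot|_v)$ with value group $\mathbb R_{>0}$. Let $\widetilde C_v\subset\overline C_v$ be the Berkovich analytifications over $\mathbb C_v$. We use the following facts from \cite{BPR13, Thu05}. The tangent directions at a type II point $\xi$ correspond to the closed points of its residue curve. If $g$ is a rational function with $|g(\xi)|=1$, then the slope of $\log|g|$ in a direction is minus the order of the reduction of $g$ at the corresponding point. In particular, these slopes sum to zero. There is a finite graph containing $\Sigma$ whose open edges are skeleta of annuli and whose complement is a disjoint union of open discs. Subharmonic functions satisfy the strong maximum principle, are convex along the skeleton of an annulus, and have nonpositive slope into a disc.

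The next lemma is a form of the usual construction of local heights \cite{Kaw13, Ing14}.

\begin{lemma}\label{lem22}
There are $n_0\ge1$, constants $R_v\ge0$ which vanish for almost all $v$, and continuous subharmonic functions $G_v^\pm:\widetilde C_v\to[0,\infty)$ such that, for all $n,j\ge n_0$,
\begin{equation}\label{eq2e}
\max(\log|x_n|_v,R_v)=\max(N_nG_v^+,R_v),\qquad \max(\log|b_j|_v,R_v)=\max(d^jG_v^-,R_v).
\end{equation}
\end{lemma}

\begin{proof}
Choose $n_0$ such that, at every puncture, $x_{n_0}$ has a pole of order greater than that of $x_{n_0-1}$. The $i$-th coefficient of the characteristic polynomial of $x_{n_0-1}$ for the extension $K(C)/K(x_{n_0})$ is a polynomial in $x_{n_0}$ of degree less than $i$. Let $\rho=e^{R_v}\ge1$ bound the absolute values of the coefficients of these polynomials, of the coefficients of all $P_n$, and of all $\delta_n^{\pm1}$. Then
\begin{equation*}
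|x_{n-1}|\le\max(\rho,|x_n|)\quad\text{on }\widetilde C_v
\end{equation*}
for $n=n_0$. Given this inequality, \eqref{eq2a} shows that $|x_{n+1}|=|x_n|^{d_n}$ where $|x_n|>\rho$, and that $|x_{n+1}|\le\rho^{d_n}$ elsewhere. The inequality therefore persists for all $n\ge n_0$. The functions $N_n^{-1}\max(\log|x_n|,R_v)$ decrease uniformly to a function $G_v^+$ satisfying \eqref{eq2e}. The sequence $(x_{-n})$ satisfies a recurrence of the same shape, which is monic after rescaling, and this gives $G_v^-$. Finally, \eqref{eq2e} is preserved when $n_0$ and $R_v$ are increased.
\end{proof}

By \eqref{eq2e}, the sublevel sets of $G_v^\pm$ are compact. Near a point where $G_v^\pm>0$, this function is a rational multiple of $\log|g|$ for a rational function $g$. It is thus harmonic and piecewise affine there, with rational slopes.

\emph{From here to the end of Subsection \ref{Sub32}, we assume that $C\cap\Per(f)$ is infinite.}

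\begin{proposition}\label{prop23}
For every $v\in\Omega$, the functions $G_v^+$ and $G_v^-$ have the same zero set $M_v$.
\end{proposition}

\begin{proof}
We use Gubler's theorem \cite[Theorem 1.1]{Gub08} for curves. Suppose that an ample line bundle on $\overline C$ has a semipositive admissible metric for which $\overline C$ has height zero. Then the Galois orbits of any sequence of distinct points with heights tending to zero equidistribute, at every $v$, to the normalized curvature measure.

The functions $N_{n_0}G_v^+$ define a metric on $\mathcal O(N_{n_0}\sum\alpha_\omega\omega)$. By \eqref{eq2e}, it is a uniform limit of roots of the pullbacks under $x_n$ of the standard metric on $\mathcal O_{\mathbb P^1}(1)$, and it equals these roots when $R_v=0$. It is therefore semipositive and admissible, and $\overline C$ has height zero. Periodic points have height zero as well. The same holds for $G_v^-$, so the Laplacians of $G_v^+$ and $G_v^-$ are proportional.

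By the minimum principle, the support of the Laplacian of $G_v^\pm$ is the boundary of $\{G_v^\pm=0\}$. Thus $G_v^+$ vanishes on the boundary of the compact set $\{G_v^-=0\}$, and hence on the whole set. The other inclusion is symmetric.
\end{proof}

\subsection{Orders of contact at infinity}\label{Sub23}

By the maximum principle, each component of $\overline C_v\setminus M_v$ contains a puncture. Let $U_{\omega,v}$ be the component containing $\omega$. We divide $\Sigma$ into \emph{classes} by the equivalence relation generated by the condition that $\omega'\in U_{\omega,v}$ for some $v$.

Let $\tau\in K(C)$ be a local parameter at $\omega$. Near $\omega$, the function $G_v^++\alpha_\omega\log|\tau|_v$ equals $d^{-n_0}\log|c|_v$, where $c\in K^*$ is the leading coefficient of $a_{n_0}$ with respect to $\tau$. The same applies to $G_v^-$, so the product formula gives
\begin{equation}\label{eq2f}
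\sum_{v}\bigl(G_v^++\alpha_\omega\log|\tau|_v\bigr)(\omega)=\sum_{v}\bigl(G_v^-+\beta_\omega\log|\tau|_v\bigr)(\omega)=0.
\end{equation}

\begin{lemma}\label{lem24}
The ratio $\kappa_\omega:=\alpha_\omega/\beta_\omega$ is constant on each class, and $G_v^+=\kappa_\omega G_v^-$ on $U_{\omega,v}$ for every $v$.
\end{lemma}

\begin{proof}
Let $\omega$ maximize $\kappa_\omega$ in its class. The function $H_v=G_v^+-\kappa_\omega G_v^-$ is bounded above near every puncture in $U_{\omega,v}$, so it is subharmonic on $U_{\omega,v}$. It tends to zero at the boundary, and hence $H_v\le0$. By \eqref{eq2f}, we have $\sum_vH_v(\omega)=0$. Thus $H_v(\omega)=0$ for every $v$, and $H_v$ vanishes on $U_{\omega,v}$. All punctures in $U_{\omega,v}$ are then maximizers too, and the conclusion spreads to the whole class.
\end{proof}

Enlarge $n_0$ and fix $\gamma>0$ so that, at every puncture and for every $j\ge n_0$,
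\begin{equation}\label{eq2g}
1/a_j,\quad a_j'/a_j,\quad 1/b_j,\quad b_j'/b_j\quad\text{have order at least }\gamma d^j.
\end{equation}
This is possible by Lemma \ref{lem21}. For a puncture $\omega$, write $\kappa_\omega=A/B$ in lowest terms and set, for $j\ge n_0$,
\begin{equation*}
\varphi_j:=a_j^B/b_j^A,\qquad c_j(\omega):=\varphi_j(\omega),\qquad m_j(\omega):=\ord_\omega(\varphi_j-c_j(\omega))\in\Z_{>0}\cup\{\infty\}.
\end{equation*}
By \eqref{eq2e} and Lemma \ref{lem24},
\begin{equation}\label{eq2h}
|\varphi_j|_v=1\quad\text{on }U_{\omega,v}\cap\{d^jG_v^+>\max(1,\kappa_\omega)R_v\},
\end{equation}
where $G_v^+=\infty$ at the punctures. In particular, $c_j(\omega)$ is a unit at every place, so $c_j(\omega)\in k^*$.

\begin{lemma}\label{lem25}
We have $c_{j+1}(\omega)=c_j(\omega)^d$, and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $m_j(\omega)\ge\gamma d^j/q$ for all $j\ge n_0$;
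\item there is a rational number $\theta_\omega>0$ such that $m_j(\omega)=\theta_\omega\alpha_\omega q^j$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq2d} and \eqref{eq2g}, we have $\varphi_{j+1}=\varphi_j^d(1+\eta_j)$ with $\ord_\omega\eta_j\ge\gamma d^j$. Also $\ord_\omega(\varphi_j^d-c_j^d)=qm_j$. If $qm_j<\gamma d^j$ for some $j$, then $m_{j+1}=qm_j$ and $qm_{j+1}<\gamma d^{j+1}$, so (b) follows by induction.
\end{proof}

We call $\omega$ \emph{fast} in case (a) and \emph{slow} in case (b).

\section{Periodic points and reversing correspondences}\label{Sec3}

\subsection{Slow punctures}\label{Sub31}

We show that $f$ is defined over $k$ if every puncture is slow. The first step restricts the denominators of the slopes of $G_v^+$.

\begin{proposition}\label{prop31}
Assume that every puncture is slow. Then there is an integer $m\ge1$ such that, for every $v$, all slopes of $G_v^+$ at type II points outside $M_v$ belong to $m^{-1}\Z[1/p]$.
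\end{proposition}

\begin{proof}
Let $\omega$ minimize $\theta:=\theta_\omega$ in its class. Take $j$ so large that Lemma \ref{lem25}(b) applies at every puncture. Let $U_{j,v}$ be the component containing $\omega$ of the open set in \eqref{eq2h}. As $j\to\infty$, these sets increase and exhaust $U_{\omega,v}$. Define
\begin{equation*}
u_{j,v}:=\log|\varphi_j-c_j(\omega)|_v+\theta q^jG_v^+,\qquad \epsilon_{j,v}:=\theta s^{-j}\max(1,\kappa_\omega)R_v.
\end{equation*}
By \eqref{eq2h} and the strong maximum principle, $|\varphi_j-c_j(\omega)|_v<1$ on $U_{j,v}$. If $\omega'\in U_{j,v}$ is a puncture, it follows that $c_j(\omega')=c_j(\omega)$, because both lie in $k$. Since $\theta_{\omega'}\ge\theta$, the function $u_{j,v}$ is bounded above near $\omega'$. It is therefore subharmonic on $U_{j,v}$, and the maximum principle gives $u_{j,v}\le\epsilon_{j,v}$.

On the other hand, $\sum_vu_{j,v}(\omega)=0$. This follows from \eqref{eq2f} and the product formula for the leading coefficient of $\varphi_j-c_j(\omega)$ at $\omega$. Since $\sum_v\epsilon_{j,v}\to0$, for each fixed $v$ the subharmonic functions $w_j:=u_{j,v}-\epsilon_{j,v}$ satisfy
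\begin{equation*}
w_j\le0\text{ on }U_{j,v},\qquad w_j(\omega)\to0.
\end{equation*}

We claim that the slopes of $w_j$ at any fixed type II point $\xi\in U_{\omega,v}$ tend to zero. Suppose first that $w_j(\xi)\to0$. All but finitely many directions at $\xi$ are open discs on which $G_v^+$ is constant. These discs lie in $U_{j,v}$ as soon as $\xi$ does, and the slopes of $w_j$ into them are nonpositive. In each remaining direction, for large $j$, the function $w_j$ is convex and nonpositive on a segment of fixed length. Its slope there is at most a fixed multiple of $|w_j(\xi)|$. As the slopes sum to zero, all of them tend to zero.

It follows that $w_j$ tends to zero along any segment starting at $\xi$ on which it is convex for large $j$. Every path between type II points of $U_{\omega,v}$ is a finite union of such segments. Finally, $w_j(\xi)\to0$ at the boundary point $\xi$ of a small disc around $\omega$, since $w_j(\xi)\ge w_j(\omega)$. This proves the claim.

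Let $\mu$ be a slope of $G_v^+$ at $\xi$. The corresponding slope of $w_j$ lies in $\Z+q^j\theta\mu$, which is contained in the discrete group $\Z+\Z\theta\mu$. It is therefore zero for large $j$, and $\theta\mu\in\Z[1/p]$.

If $\omega'\in U_{\omega,v}$ is a puncture, then the slope of $w_j$ into a small disc around $\omega'$ is at most $-(\theta_{\omega'}-\theta)\alpha_{\omega'}q^j$. The claim gives $\theta_{\omega'}=\theta$. Hence the argument applies to every puncture of the class, and we may take for $m$ a common multiple of the numerators of all $\theta_\omega$.
\end{proof}

The next lemma is the reason for assuming $s_n>1$ for each $n$, and not merely $s>1$.

\begin{lemma}\label{lem32}
Work over an algebraically closed field of characteristic $p$. Let $P$ be a monic polynomial of degree $d_n$ whose coefficients of $T^0$ and $T^{d_n-q_n}$ vanish. Let $X$ be a nonconstant polynomial and $Y$ a polynomial with $\deg Y<\deg X$. If every root of $P(X)-Y$ has multiplicity divisible by $s_n^{q_n+1}$, then $P=T^{d_n}$ and $Y=0$.
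\end{lemma}

\begin{proof}
Since $p\nmid s_n$, we can write $P=R^{s_n}+S$ with $R$ monic of degree $q_n$ and $\deg S<d_n-q_n$. Write $P(X)-Y=V^{s_n}$, where $V$ has the same leading term as $R(X)$. Then
\begin{equation*}
V^{s_n}-R(X)^{s_n}=S(X)-Y
\end{equation*}
has degree less than $(d_n-q_n)\deg X=(s_n-1)\deg V$. This forces $V=R(X)$ and $S(X)=Y$. As $\deg Y<\deg X$, both $S$ and $Y$ are constant.

Let $\ell$ be a prime factor of $s_n$. The roots of $R(X)$ have multiplicities divisible by $\ell^{q_n}$, whereas those of $R$ have multiplicities at most $q_n<\ell^{q_n}$. Hence $X-a$ is an $\ell$-th power for every root $a$ of $R$. Two nonconstant $\ell$-th powers cannot differ by a nonzero constant, so $R=(T-a)^{q_n}$. The coefficient of $T^{d_n-q_n}$ in $P$ is then $-s_na^{q_n}$. Thus $a=0$, and $Y=S=P(0)=0$.
\end{proof}

\begin{proposition}\label{prop33}
If every puncture is slow, then all $\delta_n$ and all coefficients of the $P_n$ belong to $k$.
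\end{proposition}

\begin{proof}
It suffices to prove that they are integral at each $v$. Fix $v$ and write $G=G_v^+$. Then \eqref{eq2a} reads
\begin{equation}\label{eq3a}
x_{n+1}=x_n^{d_n}+\sum_{i=1}^{d_n-1}c_{n,i}x_n^i-y_n,\qquad y_n:=\delta_nx_{n-1}-P_n(0).
\end{equation}
For $n>n_0$, let $\mathcal T_n\subset\widetilde C_v$ be the set of points at which
\begin{equation*}
G>0\quad\text{and}\quad\max\Bigl(|y_n|,\ \max_{1\le i<d_n}|c_{n,i}|e^{iN_nG}\Bigr)\ge e^{N_{n+1}G}.
\end{equation*}
At a point outside $\mathcal T_n$ with $G>0$, equation \eqref{eq3a} shows that $|x_{n+1}|=e^{N_{n+1}G}$ implies $|x_n|=e^{N_nG}$. Descending induction from \eqref{eq2e} gives
\begin{equation}\label{eq3b}
|x_n|=e^{N_nG}\quad\text{on }\{G>0\}\setminus\bigcup_{j\ge n}\mathcal T_j.
\end{equation}
Let $\epsilon_n$ be the supremum of $G$ on $\mathcal T_n$, with $\epsilon_n=0$ if $\mathcal T_n$ is empty. Since $|c_{n,i}|\le e^{R_v}$ and $|y_n|\le e^{2R_v+N_{n-1}G}$, we have $\epsilon_n\le2R_v/N_n$. By compactness, a positive supremum is attained.

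We claim that $\mathcal T_n$ is empty for all large $n$. Otherwise there are arbitrarily large $n$ with
\begin{equation*}
\epsilon:=\epsilon_n>\max_{j>n}\epsilon_j.
\end{equation*}
For such $n$, set $W=\{G\le\epsilon\}$. By \eqref{eq2e}, $W$ is the preimage of a closed disc under $x_j$ for large $j$. Its boundary is a finite set of type II points, at each of which $G$ has a positive slope. By \eqref{eq3b}, we have $|x_n|=e^{N_nG}$ outside $W$, and $|x_{n+1}|=e^{N_{n+1}G}$ in a neighborhood of $\partial W$. Choose $\pi\in\mathbb C_v$ with $|\pi|=e^{N_n\epsilon}$. By continuity and the maximum principle, the three functions
\begin{equation}\label{eq3c}
x_n/\pi,\qquad y_n/\pi^{d_n},\qquad x_{n+1}/\pi^{d_n}
\end{equation}
have absolute value at most $1$ on $W$. The definition of $\epsilon$ also shows that $(P_n(\pi T)-P_n(0))/\pi^{d_n}$ has integral coefficients. Let $P$ be its reduction.

Choose $\xi\in\partial W$ at which $|y_n|$ attains its maximum on $W$. Let $X,Y,X_+$ be the reductions at $\xi$ of the functions \eqref{eq3c}. Since $\mathcal T_n$ meets $\{G=\epsilon\}$, we have
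\begin{equation}\label{eq3d}
P(X)-Y=X_+,\qquad (P,Y)\ne(T^{d_n},0).
\end{equation}

We check the hypotheses of Lemma \ref{lem32}. Only finitely many type II points have a residue curve of positive genus or two directions in which $G$ has positive slope. Indeed, $G$ has nonpositive slope into discs, so such points lie on the finite graph of Subsection \ref{Sub22}. By convexity, each open edge contains at most one of them. As $G(\xi)=\epsilon$ is positive and tends to zero with $n$, we may assume that $\xi$ is not one of these points.

The residue curve at $\xi$ is then $\mathbb P^1$, and $G$ has a positive slope $\mu$ in exactly one direction, which we call $\infty$. Every other direction starts with a segment in $W$. Therefore $X,Y,X_+$ are polynomials, and $\deg X=N_n\mu$. The function $\log|y_n|-N_{n-1}G$ is subharmonic on $\overline C_v\setminus W$, including at the punctures. It is thus bounded there by its value at $\xi$, which gives
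\begin{equation*}
\deg Y\le N_{n-1}\mu<\deg X.
\end{equation*}
Finally, the multiplicity of each root of $X_+$ is $-N_{n+1}$ times a slope of $G$. By Proposition \ref{prop31}, it is an integer in $N_{n+1}m^{-1}\Z[1/p]$, so it is divisible by $s_n^{q_n+1}$ when $n$ is large. Lemma \ref{lem32} now contradicts \eqref{eq3d}, and the claim follows.

Take $n$ large. Since $G$ takes every positive value, $\mathcal T_n=\emptyset$ gives $|c_{n,i}|\le1$. By \eqref{eq3b} and the maximum principle, $\max(1,|x_{n-1}|)=e^{N_{n-1}G}$ on $\widetilde C_v$. For $\epsilon>0$, choose a point which $x_{n-1}$ maps to the boundary point of the disc $|T|\le e^{N_{n-1}\epsilon}$. At that point $G=\epsilon$, so
\begin{equation*}
\max\bigl(|\delta_n|e^{N_{n-1}\epsilon},|P_n(0)|\bigr)=|y_n|<e^{N_{n+1}\epsilon}.
\end{equation*}
Letting $\epsilon\to0$ gives $|\delta_n|\le1$ and $|P_n(0)|\le1$. Periodicity in $n$ finishes the proof.
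\end{proof}

\subsection{Fast punctures}\label{Sub32}

The following argument uses an auxiliary polynomial, as in Mahler's method and in Xie's criterion \cite{Xie22}. When $p\mid d$, the orbit of $\Delta_C$ is not known to lie on a formal hypersurface. We use instead approximate hypersurfaces, whose multiplicity $q^i$ is small compared with their accuracy $d^i$.

\begin{proposition}\label{prop34}
If some puncture is fast, then there is a reversing correspondence fixing $C$.
\end{proposition}

\begin{proof}
Let $\omega$ be fast. Since $c_{j+1}=c_j^d$ and $c_j\in k^*$, there is an infinite arithmetic progression $J$ of integers $j\ge n_0$ on which $c_j=c$ is constant. For $j\in J$, let $\mathrm{ev}_j$ be the map from $\mathcal R:=L[[S_1,S_2,S_3,S_4,U]]$ to the completed local ring of $\overline C$ at $\omega$ given by
\begin{equation*}
(S_1,S_2,S_3,S_4,U)\mapsto(1/a_j,\ a_j'/a_j,\ 1/b_j,\ b_j'/b_j,\ \varphi_j/c-1).
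\end{equation*}
Fix $i\ge1$. Since $p\nmid s$, the series $E_i(S_1,S_2)^B/E_i'(S_3,S_4)^A$ has an $s^i$-th root $\Phi\in L[[S_1,\ldots,S_4]]$ with constant term $1$. Set
\begin{equation*}
g_1:=S_3^A-c(1+U)S_1^B,\qquad g_2:=(1+U)^{q^i}\Phi-1,\qquad I:=(g_1,g_2,S_1^{d^i},S_2^{d^i},S_4^{d^i}).
\end{equation*}
We have $\mathrm{ev}_j(g_1)=0$. By \eqref{eq2d}, $(1+\mathrm{ev}_j(g_2))^{s^i}=\varphi_{j+i}/c_{j+i}$, so $\mathrm{ev}_j(g_2)$ has order $m_{j+i}(\omega)$. Together with \eqref{eq2g}, this gives
\begin{equation}\label{eq3e}
\ord_\omega\mathrm{ev}_j(g)\ge\gamma d^{i+j}/q\quad(g\in I,\ j\in J).
\end{equation}

The quotient $\mathcal R/(g_1,g_2,S_1,S_2,S_4)$ has dimension $Aq^i$. Hence $\dim_L\mathcal R/I\le Aq^id^{3i}$, and $I$ contains a nonzero polynomial $Q(S_1,\ldots,S_4)$ of degree at most
\begin{equation*}
(Aq^id^{3i})^{1/4}=(A/s^i)^{1/4}d^i
\end{equation*}
in each variable. The four functions in \eqref{eq2g} have degree at most $\gamma'd^j$ on $\overline C$, with $\gamma'$ independent of $j$. Thus the rational function $\mathrm{ev}_j(Q)$ has at most $4\gamma'(A/s^i)^{1/4}d^{i+j}$ poles. If $i$ is large, comparison with \eqref{eq3e} shows that $\mathrm{ev}_j(Q)=0$ for every $j\in J$.

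After clearing denominators, we see that the Zariski closure $V$ of $\bigcup_{j\in J}F^j(\Delta_C)$ is a proper subset of $\A^4$. An iterate of the automorphism $F$ maps $V$ into itself, hence onto itself. Fix $j\in J$ and let $Z$ be an irreducible component of $F^{-j}(V)$ containing $\Delta_C$. Then $F^n(Z)=Z$ for some $n\ge1$.

Both projections of $Z$ are dominant, because $f$ has no periodic curve. Suppose that $Z$ is a hypersurface, and choose $z$ such that the fiber $Z_z$ of the first projection is a curve. The curves $f^{-nl}(Z_z)=Z_{f^{nl}(z)}$ then have bounded degree, contrary to \eqref{eq2c}. Hence $Z$ is a surface.
\end{proof}

\subsection{Proof of Theorem \ref{thm12}}\label{Sub33}

We first record a part of \cite[Section 2]{GZ26} which survives in characteristic $p$.

\begin{lemma}\label{lem35}
There is at most one reversing correspondence $Z$ fixing $C$. It is preserved by the exchange of the two factors and is finite and surjective over each of them.
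\end{lemma}

\begin{proof}
The curves $F^j(\Delta_C)$ are distinct. Whenever $F^n(Z)=Z$, the surface $Z$ is therefore the Zariski closure of $\bigcup_{j\in n\Z}F^j(\Delta_C)$. This gives uniqueness, symmetry and the dominance of both projections. Consider the irreducible curves in the first factor at whose local ring some element of $L[Z]$ fails to be integral. They form a finite $f^n$-invariant set, which must be empty. Hence the minimal polynomials of the elements of $L[Z]$ have coefficients in $L[x,y]$, and the projection is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm12}]
Normalize $f$ as in \eqref{eq2b}, and assume (i). If $f$ is defined over $k$, then $\Per(f)=k^2$. In this case $C$ has infinitely many $k$-points, so it is defined over $k$. Otherwise Proposition \ref{prop33} provides a fast puncture, and Proposition \ref{prop34} provides a reversing correspondence.

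Conversely, a constant pair satisfies (i), and every pair is constant if $L=k$. So assume that $L\ne k$, and let $Z$ be a reversing correspondence fixing $C$ with $F^n(Z)=Z$. Enlarge $K$ so that $Z$ is defined over $K$. By Lemma \ref{lem35}, there is $B_0\ge1$ such that, at every place of $\overline K$,
\begin{equation*}
\log^+\|w\|\le B_0\log^+\|z\|+O(1)\quad\text{whenever }(z,w)\in Z\text{ or }(w,z)\in Z.
\end{equation*}
Here $\|\cdot\|$ is the maximum norm, and only the $O(1)$ depends on the place.

Let $m$ be a multiple of $n$ with $d^{m}>B_0$, and let $z\in C\cap f^{-m}(C)$. We show that $z$ is periodic. Both $(z,z)$ and $(z,f^{2m}(z))=F^{-m}(f^m(z),f^m(z))$ lie on $Z$. Applying $F^{-j}$ with $j\in n\Z$, we find that $t_j:=\log^+\|f^j(z)\|$ satisfies
\begin{equation}\label{eq3f}
t_{j+2m}\le B_0^2t_j+O(1),\qquad t_j\le B_0^2t_{j+2m}+O(1).
\end{equation}
Suppose that $|x_l(z)|>e^{R_v}$ for some $l$ at a place above $v$. If $|x_{l+1}(z)|\ge|x_l(z)|$, then \eqref{eq2a} shows that $d^{-j}t_j$ has a positive limit as $j\to\infty$. Otherwise $d^{j}t_j$ has a positive limit as $j\to-\infty$. Both contradict \eqref{eq3f}. Thus all $x_l(z)$ are bounded by $e^{R_v}$ at every place above every $v$. They lie in the finite extension $K(z)$ of $K$, so they take finitely many values and $z$ is periodic.

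It remains to see that these points $z$ are infinite in number. We adapt the pigeonhole argument of \cite[Theorem 4.3]{LN26}. Let $H$ be an equation of $C$, and let $H_m$ be the function $H\circ f^m$ on $\widetilde C$. For $m=m_1+m_2$, its number of zeros is the affine intersection number of $f^{m_1}(C)$ and $f^{-m_2}(C)$. These curves do not meet at infinity when $m_1,m_2$ are large, so this number tends to infinity by \eqref{eq2c} and B\'ezout's theorem.

Suppose that the zeros of $H_m$, for all large $m\in n\Z$, lie in a finite set $S\subset\widetilde C$. Let $\nu$ bound the multiplicities of the branches of $C$. Choose $e$ such that, for $1\le l\le|S|$, the ideal $(H,H\circ f^{ln})$ locally contains the $e$-th power of the maximal ideal at each of its finitely many zeros. For large $m$, each of $H_m,H_{m+n},\ldots,H_{m+|S|n}$ has a zero of order greater than $e\nu$. Two of them, say $H_{m'}$ and $H_{m'+ln}$, have such a zero at the same point of $S$. The image under $f^{m'}$ of the corresponding branch then has multiplicity greater than $\nu$. This is impossible, since $f^{m'}$ is an automorphism.
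\end{proof}

\begin{rem}
In Sections \ref{Sec2}--\ref{Sub32}, the periodic points were used only in Proposition \ref{prop23}. Hence, if the normalized map $f$ is not defined over $k$, a reversing correspondence fixing $C$ exists as soon as $C(\overline K)$ contains a sequence of distinct points whose forward and backward canonical heights tend to zero.
\end{rem}

\section{Reversing involutions}\label{Sec4}

\subsection{The invariant degree function}\label{Sub41}

The function $D$ below is, up to sign, the eigenvaluation of $f$ in the sense of Favre and Jonsson \cite{FJ07}.

\begin{lemma}\label{lem41}
There is a degree function $D$ on $L(x,y)$ with residue field $L$ such that $D(x_n)=N_n$, $D(Q\circ f)=dD(Q)$ and $D(Q)\ge0$ for all nonzero $Q\in L[x,y]$. Moreover, each such $Q$ admits an integer $n(Q)$ with the following property. If $\alpha>0$ and $(z_n)$ is a solution of \eqref{eq2a} with $\deg z_n=\alpha N_n$ for all $n\ge n(Q)$, then
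\begin{equation}\label{eq4a}
\deg Q(z_0,z_1)=\alpha D(Q).
\end{equation}
\end{lemma}

\begin{proof}
Relation \eqref{eq2a} expresses $x_n^{d_n}$ by terms of smaller total degree in the variables $x_l$. Hence $Q$ is a linear combination of distinct monomials $\prod_nx_n^{i_n}$ with $0\le i_n<d_n$. Their weights $\sum_ni_nN_n$ are nonnegative and pairwise distinct. Let $D(Q)$ be the largest weight which occurs, and let $n(Q)$ be a lower bound for the indices which occur. Then \eqref{eq4a} holds. Applying it to the solutions $(x_{n+jr})_n$ at a puncture, with $j$ large, shows that $D$ is well defined and is a degree function. The remaining assertions follow from the description by monomials of distinct weights.
\end{proof}

In the same way, $f^{-1}$ gives a degree function $D^-$ with $D^-(x_n)=1/N_{n+1}$. For affine surfaces with trivial quasi-Albanese variety, uniqueness of the eigenvaluation is due to Abboud \cite{Abb23}. We give a direct proof of the variant needed here.

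\begin{lemma}\label{lem42}
Let $E/L(x,y)$ be a finite normal extension. Suppose that $Q\mapsto Q\circ f^n$ extends to an automorphism $\phi$ of $E$ for some $n\ge1$. Then $D$ has a unique extension to $E$. This extension has residue field $L$, satisfies $D\circ\phi=d^nD$, and is nonnegative on nonzero elements integral over $L[x,y]$.
\end{lemma}

\begin{proof}
The group $\Gamma=\mathrm{Aut}(E/L(x,y))$ permutes the extensions transitively. Suppose that there is more than one. By weak approximation, there is $g\in E$ which has positive degree for one extension and negative degree for all the others. The Newton polygon, with respect to $D$, of the minimal polynomial of $g$ then has slopes of both signs and no zero slope.

Normalize $\mathbb P^2$ in $E$, and resolve singularities above the line at infinity so that its preimage is a simple normal crossings divisor. This divisor is connected, because the preimage of the line in the normalization is ample and the resolution has connected fibers. Its dual graph $\mathcal G$ is a compact connected space of monomial valuations. We regard them as degree functions. They have finitely generated value groups and satisfy $\max(\deg x_0,\deg x_1)>0$.

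In the notation of Lemma \ref{lem21}, the open sets $\{e_l>e_{l-1}\}$ increase with $l$ and cover $\mathcal G$, so one of them is all of $\mathcal G$. Take $j$ large. By \eqref{eq4a}, at every point of $\mathcal G$, the Newton polygon of the minimal polynomial of $\phi^j(g)$ is obtained from the polygon above by multiplying its slopes by a positive number. Thus $\deg\phi^j(g)$ is a continuous and nowhere vanishing function on $\mathcal G$. It takes both signs on the divisors dominating the line at infinity, since these form a $\Gamma$-orbit. This contradicts connectedness.

Uniqueness gives $d^{-n}D\circ\phi=D$. It also shows that $D(g)$ is a positive multiple of the degree of the norm of $g$, which proves nonnegativity. The residue field is algebraic over $L$, so it equals $L$.
\end{proof}

Keep the notation of Lemma \ref{lem42}, and write $\mathbf d=d^n$. We call $g\in E$ \emph{centered} if $g$ is integral over $L[x,y]$, $D(g)>0$, and
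\begin{equation*}
D(\phi(g)-cg^{\mathbf d})<(\mathbf d-1)D(g)\quad\text{for some }c\in L^*.
\end{equation*}

\begin{lemma}\label{lem43}
Assume that $p\nmid d$. If $g,g'$ are centered and $D(g)=D(g')$, then $g/g'\in L^*$.
\end{lemma}

\begin{proof}
Rescale $g'$ so that $\psi:=g-g'$ satisfies $D(\psi)<D(g)$, and suppose that $\psi\ne0$. Since $D(\phi(\psi))<\mathbf dD(g)$, the constants $c$ for $g$ and $g'$ agree. As $p\nmid\mathbf d$ and $D(\psi)\ge0$, we have
\begin{equation*}
D(g^{\mathbf d}-g'^{\,\mathbf d})=(\mathbf d-1)D(g)+D(\psi)\ge(\mathbf d-1)D(g).
\end{equation*}
This exceeds the degrees of both error terms. Hence $\mathbf dD(\psi)=D(\phi(\psi))=(\mathbf d-1)D(g)+D(\psi)$, which contradicts $D(\psi)<D(g)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm11}}\label{Sub42}

\begin{proof}[Proof of Theorem \ref{thm11}]
By Theorem \ref{thm12}, it suffices to show that a reversing correspondence $Z$ fixing $C$ is the graph of a polynomial involution. Write $x_l$ and $x_l'$ for the functions \eqref{eq2a} on $Z$ coming from the first and second factors. Let $E$ be the normal closure of $L(Z)$ over the function field $L(x,y)$ of the first factor, and let $\Gamma=\mathrm{Aut}(E/L(x,y))$. The action of $F^n$ extends to an automorphism $\phi$ of $E$. After replacing $n$ by a multiple, we may assume that $\phi$ commutes with $\Gamma$. We have $\phi(x_l)=x_{l+nr}$ and $\phi(x_l')=x_{l-nr}'$.

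By Lemmas \ref{lem35} and \ref{lem42}, the numbers $D(x_l')$ are nonnegative, are not all zero, and tend to zero as $l\to\infty$. Lemma \ref{lem21}(a) gives $\kappa>0$ with
\begin{equation}\label{eq4b}
D(x_l')=\kappa/N_{l+1}\quad(l\in\Z).
\end{equation}
Since $p\nmid d$, the normalization \eqref{eq2b} says that $P_l$ has no term of degree $d_l-1$. Thus $x_{l+1}=x_l^{d_l}(1+\eta)$ with $D(\eta)<-D(x_l)$, and $x_{l-1}'=\delta_l^{-1}(x_l')^{d_l}(1+\eta')$ with $D(\eta')<-D(x_l')$. It follows that all $x_l$, all $x_l'$ and their $\Gamma$-conjugates are centered.

We first show that $Z$ is purely inseparable over the first factor. By Lemma \ref{lem43}, $\Gamma$ acts on $x_l'$ through a character, whose order $m$ is prime to $p$. It acts on $\phi(x_l')$ through the same character. For a suitable $e$, the function $H:=(x_l')^{mp^e}$ therefore lies in $L[x,y]$, and $(H\circ f^n)/H$ is an $m$-th power in $L(x,y)$. The curves along which the order of $H$ is not divisible by $m$ form a finite $f^n$-invariant set, so there are none. Hence $H$ is an $m$-th power and $(x_l')^{p^e}\in L[x,y]$.

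Consequently, $Z(L)$ is the graph of a map $\sigma$ whose coordinates lie in the perfect closure of $L[x,y]$, and $x_l'=x_l\circ\sigma$. The symmetry of $Z$ gives $\sigma^2=\mathrm{id}$. By \eqref{eq4b} and the analogue of \eqref{eq4a} for $D^-$, we have $D(Q\circ\sigma)=\kappa D^-(Q)$ for every nonzero $Q$ in the perfect closure. Taking $Q=x_l'$ gives
\begin{equation}\label{eq4c}
D^-(x_l')=N_l/\kappa\quad(l\in\Z).
\end{equation}

It remains to prove that $\sigma$ is polynomial. Choose $i$ with $d_i$ maximal, and parametrize the curve $\{x_i=0\}\cong\A^1$ by $t=x_{i+1}$. At its puncture, we have $\alpha=1/N_{i+1}$ and $\beta=N_i$. The restrictions of the $x_l'$ form a solution of \eqref{eq2a} in the perfect closure of $L[t]$. Set $e_l:=\max(0,\deg_tx_l')\in\Z[1/p]$. By \eqref{eq4a}, \eqref{eq4b}, \eqref{eq4c} and Lemma \ref{lem21}(a), we have $e_l=\beta N_l/\kappa$ for $l\gg0$ and $e_l=\alpha\kappa/N_{l+1}$ for $l\ll0$. Choose $l$ with $e_l$ minimal. Lemma \ref{lem21}(a) then gives
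\begin{equation*}
e_{l+1}=\frac{N_iN_{l+1}}{\kappa},\qquad e_{l-1}=\frac{\kappa}{N_{i+1}N_l},\qquad e_{l+1}e_{l-1}=\frac{d_l}{d_i}.
\end{equation*}
If $e_{l+1}\ne e_{l-1}$, then the larger of the two equals $d_le_l$ by \eqref{eq2a}. This would give $1/d_i\in\Z[1/p]$, which is false. So $e_{l+1}=e_{l-1}$ is a positive element of $\Z[1/p]$ whose square $d_l/d_i$ is at most $1$ and is a $p$-adic unit. It must equal $1$.

Now \eqref{eq4b} gives $D(x_l')=D(x_i)$ and $D(x_{l-1}')=D(x_{i+1})$. By Lemma \ref{lem43}, $x_l\circ\sigma$ and $x_{l-1}\circ\sigma$ are scalar multiples of $x_i$ and $x_{i+1}$. Since $x_{l-1}$ and $x_l$ generate $L[x,y]$, the involution $\sigma$ is polynomial. The relations $\Delta_C\subset Z$ and $F^n(Z)=Z$ say that $\sigma|_C=\mathrm{id}$ and $\sigma f^n\sigma=f^{-n}$.
\end{proof}

\subsection{Factors of $p$-power degree}\label{Sub43}

We finish by showing that the hypothesis of Theorem \ref{thm12} cannot be replaced by the condition that $d$ is not a power of $p$. The construction imitates Moret-Bailly's nonconstant inseparable quotients of a constant abelian surface.

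\begin{example}\label{exmp44}
Let $\ell\ne p$ be a prime, $t\in L\setminus k$ and $g(x,y)=(y,y^{p\ell}-x)$. The differential of $g^4$ is the identity, so $g^4$ preserves the kernel $L[x^p,y-tx]$ of $\partial_x+t\partial_y$. Let $\pi(x,y)=(x^p,y-tx)$, which is a homeomorphism of $\A^2$. There is a polynomial automorphism $f$ with $f\circ\pi=\pi\circ g^4$, and its dynamical degree is $(p\ell)^4$. We have $\Per(f)=\pi(k^2)$. Hence the image $C$ of $C_0=\{xy=1\}$ under $\pi$ contains infinitely many periodic points.

The elements of $L[x^p,y-tx]$ taking values in $k$ on $\Per(f)$ are the polynomials in $k[x,y]$ killed by $\partial_x+t\partial_y$. They form the ring $k[x^p,y^p]$, which does not span $L[x^p,y-tx]$ over $L$. Thus $f$ is not conjugate to a map defined over $k$.

A reversing correspondence for $f$ fixing $C$ would pull back to one for $g$ fixing $C_0$. On the latter, all conjugates of $x_0'$ over $L(x,y)$ have the same degree $D(x_0')$ by Lemma \ref{lem42}. Restrict the minimal polynomial of $x_0'$ to high iterates of $\Delta_{C_0}$ and apply \eqref{eq4a} to its coefficients. This gives $\beta_\omega=\alpha_\omega D(x_0')$ at every puncture of $C_0$. However, $(\alpha_\omega,\beta_\omega)$ equals $(1/(p\ell),1)$ at one puncture and $(1,1/(p\ell))$ at the other. Hence no reversing correspondence fixes $C$.
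\end{example}

\end{document}
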